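\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\NT}{NT}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\setminus}{\smallsetminus}
\def\K{\mathbb{K}}
\def\F{\mathbb{F}}
\def\calN{\mathcal{N}}
\def\calS{\mathcal{S}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Not}[Def]{Notation}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\title{Spaces of nilpotent matrices with a bounded Jordan type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
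\maketitle

\begin{abstract}
Let $\lambda$ be a partition of $n$, with conjugate partition $\mu$. We prove that a linear
space of nilpotent $n\times n$ matrices whose Jordan types are dominated by $\lambda$ has
dimension at most $\frac12(n^2-\sum_j\mu_j^2)$, whatever the ground field $\K$. Gerstenhaber
had obtained this inequality for large fields. If $\#\K>2$, we show that it is attained only by
the expected spaces of block-triangular matrices; this fails over $\F_2$.

We also answer a question studied by Calamai and Rubei: if $\#\K\geq 3n^2$, the greatest
dimension of an affine space of nilpotent $n\times n$ matrices with constant rank $r$ is
$r(2n-r-3)/2$.
\end{abstract}

\section{Introduction}

Throughout, $\K$ is a field and $E$ is a vector space of dimension $n\geq1$ over $\K$.
Once a basis is chosen, we identify $\End(E)$ with $\Mat_n(\K)$, and we write $\NT_n(\K)$ for
the space of strictly upper-triangular matrices. Given $b\in E$ and a linear form
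$\varphi\in E^\star$, the operator $z\mapsto\varphi(z)\,b$ is denoted by $b\otimes\varphi$.

A partition $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$ of $n$ is always completed with zeros.
With $\mu$ its conjugate partition, we put
$$p_s(\lambda):=\lambda_1+\cdots+\lambda_s=\sum_j\min(s,\mu_j)\qquad(s\geq0)$$
and
$$N(\lambda):=\sum_{s=1}^n\bigl(p_s(\lambda)-s\bigr)=\frac12\Bigl(n^2-\sum_j\mu_j^2\Bigr).$$
Both expressions of $N(\lambda)$ equal $\binom n2-\sum_i(i-1)\lambda_i$.
A partition $\kappa$ of $n$ is \textbf{dominated} by $\lambda$ if $p_s(\kappa)\leq p_s(\lambda)$
for all $s$. The \textbf{Jordan type} of a nilpotent operator is the partition formed by the
sizes of its Jordan blocks.

\paragraph{}
The study of linear spaces of nilpotent matrices starts with the following theorem. It was proved
by Gerstenhaber \cite{G1} for $\#\K\geq n$, and by Serezhkin \cite{Ser} for all fields
(see \cite{MOR,dSPskew} for other proofs).

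\begin{theo}[Gerstenhaber, Serezhkin]\label{GS}
A linear subspace of $\Mat_n(\K)$ that consists of nilpotent matrices has dimension at most
$\binom n2$, and this value is attained only by the spaces that are similar to $\NT_n(\K)$.
\end{theo}

In the sequels \cite{G3,G4}, Gerstenhaber went much further: if $\K$ is large enough and all the
Jordan types are dominated by $\lambda$, then the dimension is at most $N(\lambda)$.
Brualdi and Chavey \cite{BC} gave combinatorial proofs for spaces with bounded rank or bounded
nilindex, again over large fields. Sweet and MacDougall \cite{SM} treated square-zero matrices
of bounded rank under a cardinality assumption; see also \cite{MMS}, and the account in
\cite{CR}. Such assumptions allow one to speak of a generic matrix of the space. Over a small
field this is not possible, since nilpotency and the Jordan type are not preserved by extension
of scalars. To our knowledge, the validity of Gerstenhaber's general inequality over all fields
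has remained open.

\paragraph{}
More recently, Calamai and Rubei \cite{CR} asked for the greatest dimension of an \emph{affine}
space of nilpotent matrices with constant rank $r$. They found it for $r=1$ and for $r=n-1$,
over large enough fields, which leaves the intermediate ranks.

\paragraph{}
We solve both problems. The following terminology will be convenient.

\begin{Def}
A linear subspace $V$ of $\End(E)$ is \textbf{nilpotent} if all its elements are nilpotent.
It is \textbf{$\lambda$-bounded} if, moreover, all their Jordan types are dominated by $\lambda$.
\end{Def}

\begin{Def}
The \textbf{flag space} of a chain $\{0\}=E_0\subsetneq E_1\subsetneq\cdots\subsetneq E_k=E$ of
subspaces is the set of all $u\in\End(E)$ such that $u(E_j)\subset E_{j-1}$ for $1\leq j\leq k$.
It has \textbf{type $\lambda$} if the integers $n_j:=\dim E_j/E_{j-1}$ are, in some order, the
non-zero parts of the conjugate of $\lambda$.
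\end{Def}

A flag space of type $\lambda$ has dimension $\sum_{i<j}n_in_j=N(\lambda)$, and it is
$\lambda$-bounded. Indeed, let $u$ belong to it, and let $W$ be the sum of the $s$ largest
blocks in a Jordan decomposition of $u$. Every $\K[u]$-submodule of $W$ is generated by $s$
elements, and $u$ acts as zero on $(W\cap E_j)/(W\cap E_{j-1})$. Hence this quotient has
dimension at most $\min(s,n_j)$, and $\dim W\leq p_s(\lambda)$.

We can now state our results.

\begin{theo}\label{bound}
Over any field, a $\lambda$-bounded subspace of $\End(E)$ has dimension at most $N(\lambda)$.
\end{theo}

\begin{theo}\label{equality}
Assume that $\#\K>2$. Then the $\lambda$-bounded subspaces of dimension $N(\lambda)$ are exactly
the flag spaces of type $\lambda$.
\end{theo}

Theorem \ref{GS} corresponds to $\lambda=(n)$. In Theorems \ref{bound} and \ref{equality}, we
claim novelty only for small fields. Here is a typical special case, obtained by taking
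$\lambda=(k,\dots,k,b)$.

\begin{cor}
Let $1\leq k\leq n$, and write $n=ak+b$ with $0\leq b<k$. Over any field, the greatest dimension
of a linear space of $n\times n$ matrices $M$ that satisfy $M^k=0$ is
$$\tfrac12\bigl(n^2-b(a+1)^2-(k-b)a^2\bigr).$$
If $\#\K>2$, it is attained only by flag spaces.
\end{cor}

Unlike in Theorem \ref{GS}, the field with two elements is a true exception to the classification.

\begin{ex}
Let $V$ be the hyperplane $m_{1,2}+m_{2,3}+m_{3,4}=0$ of $\NT_4(\F_2)$. Every matrix of $V$ has a
zero on its superdiagonal, so $V$ is $(3,1)$-bounded, and $\dim V=5=N(3,1)$. In a flag space of
type $(3,1)$, every product of three elements vanishes. Yet $V$ contains $A=E_{1,2}+E_{2,3}$ and
$B=E_{2,3}+E_{3,4}$, and $A^2B\neq0$.
\end{ex}

Our last theorem concerns affine spaces.

\begin{theo}\label{affine}
Let $0\leq\rho\leq r\leq n-1$, and assume that $\#\K\geq3n^2$. The greatest dimension of an affine
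subspace of $\Mat_n(\K)$ whose elements are all nilpotent, with rank at least $\rho$ and at most
$r$, is
$$rn-\frac{r(r+1)}2-\rho.$$
In particular, for constant rank $r$ it equals $r(2n-r-3)/2$.
\end{theo}

This value is reached by the set of all $M\in\NT_n(\K)$ whose last $n-r$ rows vanish and for which
$m_{1,2}=\cdots=m_{\rho,\rho+1}=1$. Some assumption on $\K$ is needed: the affine plane
$m_{1,2}+m_{2,3}=1$ of $\NT_3(\F_2)$ has constant rank $1$. We have not tried to optimize the
threshold $3n^2$, and we do not classify the extremal spaces of Theorem \ref{bound} over $\F_2$.

\paragraph{}
The idea behind all three proofs is taken from de Seguins Pazzis's article \cite{dSPsole} on spaces
of matrices with a sole eigenvalue (see also \cite{dSPrank}). One looks for a vector $x$ such that
the space contains no operator with range $\K x$, or as few as possible. One then passes to the
operators that annihilate $x$, acting on $E/\K x$. Our task is to follow the Jordan type and the
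least rank through this operation. To do so, we replace the Jordan type with the degrees of
certain monomials of small exponents in minors. The use of such monomials over small fields goes
back to Meshulam \cite{Mes}. The link between Jordan types, minors and families of disjoint paths,
which guided Section \ref{lastcase}, is due to Gansner \cite{Gan} and Saks \cite{Saks}.

\paragraph{Structure of the article:} ${}$\\
Section \ref{secbound} contains the proof of Theorem \ref{bound}. In Section \ref{secmax}, we examine
the case of equality in each step of that proof and obtain Theorem \ref{equality}.
Section \ref{secaffine} deals with Theorem \ref{affine}; it does not depend on Section \ref{secmax}.

\section{An upper bound for the dimension of a $\lambda$-bounded subspace}\label{secbound}

\subsection{On the rank $1$ operators in a nilpotent subspace}

\begin{Not}
Let $V$ be a nilpotent subspace of $\End(E)$, and let $x\in E\setminus\{0\}$. We put
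$$Vx:=\{u(x)\mid u\in V\},\quad V_x:=\{u\in V:\im u\subset\K x\},\quad V^x:=\{u\in V:u(x)=0\}.$$
Each $u\in V^x$ induces an operator $u'$ on $E':=E/\K x$, and $V'$ denotes the space of these
operators. Following \cite{dSPsole}, we call $x$ \textbf{good} if $V_x=\{0\}$.
\end{Not}

The space $V'$ is nilpotent. Since the elements of $V$ are nilpotent, we have $x\notin Vx$ and
$V_x\subset V^x$. The kernel of $u\mapsto u'$ is $V_x$, so that
\begin{equation}\label{split}
\dim V=\dim Vx+\dim V_x+\dim V'.
\end{equation}
The next lemma is a special case of \cite[Proposition 10]{dSPrank}. We recall its short proof.

\begin{lemme}\label{good}
Every nilpotent subspace of $\End(E)$ has a good vector.
\end{lemme}

\begin{proof}
Otherwise, take a basis $(e_1,\dots,e_n)$ of $E$ and non-zero forms $\varphi_i$ such that
$e_i\otimes\varphi_i\in V$. Draw an arc $i\to j$ when $\varphi_i(e_j)\neq0$. Every vertex is the
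origin of an arc, so there is a directed cycle. Let $C$ be a shortest one; it has no chord.
Then $\sum_{i\in C}e_i\otimes\varphi_i$ permutes the lines $\K e_i$, $i\in C$. This element of $V$
is not nilpotent, a contradiction.
\end{proof}

\subsection{A substitute for the generic Jordan type}

We say that a monomial is \textbf{small} if all its exponents are at most $\min(2,\#\K-1)$.

\begin{Def}
Let $V$ be a linear subspace of $\End(E)$, and let $0\leq s\leq n$. We denote by $m_s(V)$ the
greatest degree of a small monomial that occurs in
$$\Lambda^{n-s}(\id+t_1u_1+\cdots+t_pu_p)$$
for some finite family $(u_1,\dots,u_p)$ of elements of $V$, the $t_i$ being indeterminates.
\end{Def}

In a basis, the entries of this exterior power are the minors of order $n-s$ of
$I_n+\sum_it_iu_i$. Its constant term is non-zero, whence $0\leq m_s(V)\leq n-s$.

\begin{lemme}\label{degrees}
If $V$ is $\lambda$-bounded, then $m_s(V)\leq p_s(\lambda)-s$ for $0\leq s\leq n$.
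\end{lemme}

\begin{proof}
Let $u\in V$ have Jordan type $\kappa$. In a Jordan basis, consider a non-zero minor of order $n-s$
of $I_n+tu$. It is obtained by deleting the same number $s_i$ of rows and of columns from the
$i$-th block, where $\sum_i s_i=s$. A block with $s_i=0$ contributes the factor $1$. Each of the
other blocks, of which there are at most $s$, contributes a factor of degree at most $\kappa_i-s_i$.
Hence $\Lambda^{n-s}(\id+tu)$ has degree at most $p_s(\kappa)-s\leq p_s(\lambda)-s$ in $t$.

Now let $m>p_s(\lambda)-s$, and let $P$ be the homogeneous part of degree $m$ of an entry of
$\Lambda^{n-s}(\id+\sum_it_iu_i)$. By the above, $P$ vanishes on $\K^p$. The Combinatorial
Nullstellensatz \cite{Alon} says that a polynomial cannot vanish on $\K^p$ if it has a monomial of
top degree whose exponents are all less than $\#\K$. Thus no small monomial occurs in $P$.
\end{proof}

We now compare $V$ with $V'$. Let $V$ be nilpotent, $n\geq2$ and $x\neq0$. Put
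$$\nu:=n-\dim Vx\geq1,$$
and let $\overline R$ be the image of $Vx$ in $E'$. As $x\notin Vx$, it has dimension $n-\nu$.
For $1\leq s\leq n-1$, let $L_s\subset\Lambda^{n-1-s}E'$ be the union of the ranges of the
coefficients of the small monomials of degree $m_s(V')$ in all the expressions
$\Lambda^{n-1-s}(\id+\sum_it_iu_i')$ with $u_i\in V^x$. By definition, $L_s$ contains a non-zero
element.

\begin{lemme}\label{step}
Let $1\leq s\leq n-1$.
\begin{enumerate}[(a)]
\item One has $m_s(V)\geq m_s(V')$.
\item If $y\wedge\eta\neq0$ for some $y\in\overline R$ and $\eta\in L_s$, then
$m_s(V)\geq m_s(V')+1$.
\item The hypothesis of (b) holds whenever $s\geq\nu$.
\end{enumerate}
\end{lemme}

\begin{proof}
Put $j:=n-1-s$ and let $\eta\in L_s\setminus\{0\}$. There are $u_1,\dots,u_p\in V^x$, an element
$w\in\Lambda^jE$ and a small monomial $t^\alpha$ of degree $m_s(V')$ with the following property:
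for $U:=\sum_it_iu_i$, the coefficient $\widetilde\eta$ of $t^\alpha$ in $\Lambda^j(\id+U)\,w$
projects to $\eta$. For any $v\in V$,
$$\Lambda^{j+1}(\id+t_0v+U)\,(x\wedge w)=\bigl(x+t_0\,v(x)\bigr)\wedge\Lambda^j(\id+t_0v+U)\,w .$$
The coefficient of $t^\alpha$ in this expression is $x\wedge\widetilde\eta$, which is non-zero
because $\eta\neq0$. This gives (a).
The coefficient of $t_0t^\alpha$ projects to $y\wedge\eta$ in $\Lambda^{j+1}E'$, where $y$ is the
class of $v(x)$. This gives (b).
Finally, the space $\{y\in E':y\wedge\eta=0\}$ has dimension at most $j$, and $j<n-\nu$ if
$s\geq\nu$. This gives (c).
\end{proof}

\subsection{Proof of Theorem \ref{bound}}

By Lemma \ref{degrees} and the definition of $N(\lambda)$, it is enough to prove the following
statement.

\begin{prop}\label{sum}
Every nilpotent subspace $V$ of $\End(E)$ satisfies $\dim V\leq\sum_{s=1}^nm_s(V)$.
\end{prop}

\begin{proof}
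We use induction on $n$, the case $n=1$ being obvious. Let $n\geq2$, and let $x$ be a good vector.
Exactly $n-\nu$ integers $s$ satisfy $\nu\leq s\leq n-1$. By \eqref{split}, the induction
hypothesis and Lemma \ref{step},
\begin{equation}\label{chain}
\dim V=(n-\nu)+\dim V'\leq(n-\nu)+\sum_{s=1}^{n-1}m_s(V')\leq\sum_{s=1}^{n}m_s(V).
\end{equation}
\end{proof}

\section{On $\lambda$-bounded subspaces with maximal dimension}\label{secmax}

In this section $\#\K>2$, so a monomial is small when its exponents are at most $2$.
Let us call a nilpotent subspace \textbf{optimal} if it achieves equality in Proposition \ref{sum}.

\begin{prop}\label{optimal}
Every optimal subspace is a flag space.
\end{prop}

Theorem \ref{equality} follows from this. Indeed, let $V$ be $\lambda$-bounded with dimension
$N(\lambda)$. By Lemma \ref{degrees} and Proposition \ref{sum}, it is optimal and
$m_s(V)=p_s(\lambda)-s$ for $1\leq s\leq n$. Then $V$ is a flag space, of type $\kappa$ say.
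The same argument gives $m_s(V)=p_s(\kappa)-s$, and so $\kappa=\lambda$.

\subsection{Setting things up}\label{setup}

We prove Proposition \ref{optimal} by induction on $n$. The case $n=1$ is obvious. Let $n\geq2$
and let $V$ be optimal. Choose a good vector $x$ for which $\dim Vx$ is as large as possible, and
keep the notation $\nu$, $\overline R$, $L_s$. Both inequalities in \eqref{chain} are equalities.
Hence $V'$ is optimal and, for $1\leq s\leq n-1$,
\begin{equation}\label{tight}
m_s(V)=m_s(V')\ \text{ if } s<\nu,\qquad m_s(V)=m_s(V')+1\ \text{ if } s\geq\nu.
\end{equation}
By induction, $V'$ is the flag space of a chain $\{0\}=F_0\subsetneq\cdots\subsetneq F_k=E'$.
With $n_j:=\dim F_j/F_{j-1}$, Lemma \ref{degrees} yields
\begin{equation}\label{flagdeg}
m_s(V')\leq\sum_{j=1}^k\min(s,n_j)-s.
\end{equation}
The cases $\nu\geq2$ and $\nu=1$ call for different arguments.

\subsection{The case $\nu\geq2$}

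Let $P$ be the inverse image of $F_{k-1}$ in $E$. It is a proper subspace, and it contains the
range of every element of $V^x$.

\begin{claim}
One has $Vx\subset P$.
\end{claim}

\begin{proof}
Take $s:=\nu-1$, so that $n-1-s=\dim\overline R$. By \eqref{tight} and Lemma \ref{step}(b), we have
$y\wedge\eta=0$ for all $y\in\overline R$ and $\eta\in L_s$. For a non-zero $\eta\in L_s$, the
solutions of $y\wedge\eta=0$ form a space of dimension at most $\dim\overline R$. Therefore
$$\overline R=\{y\in E':\ y\wedge\eta=0\text{ for all }\eta\in L_s\}.$$
An automorphism of $E'$ that preserves all the $F_j$ normalizes $V'$. It thus preserves $L_s$, and
hence $\overline R$. These automorphisms act transitively on $E'\setminus F_{k-1}$, and this set
spans $E'$. Since $\overline R\neq E'$, we get $\overline R\subset F_{k-1}$.
\end{proof}

\begin{claim}\label{ranges}
One has $P=Vx\oplus\K x$, and $P$ contains the range of every element of $V$. Moreover, each
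$z\in E\setminus P$ is good and satisfies $\dim Vz=\dim Vx$.
\end{claim}

\begin{proof}
Let $z\in E\setminus P$, and suppose that $z\otimes\varphi\in V$ with $\varphi\neq0$. If
$\varphi(x)\neq0$, then $z\in Vx\subset P$. If $\varphi(x)=0$, then $z\otimes\varphi\in V^x$, and
again $z\in P$. Hence $z$ is good.

As $V'$ is a flag space, $V^xz$ projects onto $F_{k-1}$. By the choice of $x$,
$$\dim Vz\geq\dim V^xz\geq\dim F_{k-1}\geq\dim Vx\geq\dim Vz.$$
All these numbers are thus equal. It follows that $P=Vx\oplus\K x$ and that $Vz=V^xz\subset P$.
We conclude because $E\setminus P$ spans $E$.
\end{proof}

Fix $z\in E\setminus P$. By Claim \ref{ranges}, everything we have said of $x$ also applies to $z$.
Let $R$ be the sum of the ranges of the elements of $V$. It lies in both $Vx\oplus\K x$ and
$Vz\oplus\K z$, which are distinct spaces of dimension $n-\nu+1$. Therefore $R=Vx=Vz$.

The projection $E\to E'$ maps $R$ isomorphically onto $F_{k-1}$. For $j\leq k-1$, let
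$E_j\subset R$ correspond to $F_j$. Put $E_k:=E$, and let $\calN$ be the flag space of this chain.
An operator that kills $x$ and has its range in $R$ is determined by the operator it induces on
$E'$. Hence $V^x=\calN^x$.

The same argument applied to $z$ shows that $V$ contains $y\otimes\varphi$ whenever $y\in R$ and
$\varphi$ vanishes on $R+\K z$. As $x\notin R+\K z$, we may fix such a form with $\varphi(x)=1$.
The space $R\otimes\varphi$ then lies in both $V$ and $\calN$, and evaluation at $x$ maps it onto
$R=Vx=\calN x$. Thus
$$V=V^x\oplus(R\otimes\varphi)=\calN.$$

\subsection{Special operators in $V$ when $\nu=1$}

We begin with some identities, which extend the trace identities of \cite{MOR}. Let $W$ be a
nilpotent subspace, let $v\in W$, and let $u=\sum_{i=1}^hb_i\otimes\varphi_i\in W$ with
$h\in\{1,2\}$. Put
$$\Gamma(t):=\Bigl(\varphi_i\bigl((\id+tv)^{-1}b_j\bigr)\Bigr)_{1\leq i,j\leq h}.$$
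Since $\det(\id+tv)=1$, we have $\det(\id+tv+\theta u)=\det\bigl(I_h+\theta\,\Gamma(t)\bigr)$.
By Lemma \ref{degrees} with $s=0$, no non-constant small monomial in $t,\theta$ occurs in this
polynomial. For $h=1$, this means that
\begin{equation}\label{rankone}
b\otimes\varphi\in W\ \Longrightarrow\ \varphi(b)=\varphi(v(b))=\varphi(v^2(b))=0.
\end{equation}
For $h=2$, it means that
\begin{equation}\label{ranktwo}
\tr\Gamma(t)\equiv\det\Gamma(t)\equiv0\pmod{t^3}.
\end{equation}

\begin{lemme}\label{lift}
Let $W$ be a nilpotent subspace of $\End(E)$, and let $x$ satisfy $Wx\oplus\K x=E$. Then $x$ is good
for $W$. Assume in addition that $W'$ contains the flag space of a chain
$\{0\}=F_0\subsetneq\cdots\subsetneq F_k=E'$. Then there are $W$-invariant subspaces
$E_1\subset\cdots\subset E_{k-1}$ of $E$ such that, for $1\leq j\leq k-1$:
\begin{enumerate}[(i)]
\item $E_j$ projects isomorphically onto $F_j$;
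\item $b\otimes\varphi\in W$ whenever $b\in E_j$ and $\varphi$ vanishes on $E_j+\K x$.
\end{enumerate}
\end{lemme}

\begin{proof}
If $x\otimes\psi\in W$, then $\psi$ vanishes on $\K x$ and on $Wx$ by \eqref{rankone}, and so
$\psi=0$. Hence $x$ is good. For the second statement we use induction on $k$, and we may assume
that $k\geq2$. Let $P_1$ be the inverse image of $F_1$ in $E$, and let $\Phi\neq\{0\}$ be the space
of all linear forms that vanish on $P_1$. Note that a non-zero $\varphi\in\Phi$ does not vanish
on $Wx$.

Let $b\in P_1$ and $\varphi\in\Phi\setminus\{0\}$. The operator induced by $b\otimes\varphi$ on $E'$
belongs to $W'$. Thus there is a unique form $\psi$ such that $\psi(x)=0$ and
$u:=b\otimes\varphi+x\otimes\psi\in W$. For $v\in W$, the associated matrix is
$$\Gamma(t)=\begin{bmatrix}0&0\\ \psi(b)&0\end{bmatrix}-t\,\Gamma_v+\cdots,\qquad\text{where}\quad
\Gamma_v:=\begin{bmatrix}\varphi(v(b))&\varphi(v(x))\\ \psi(v(b))&\psi(v(x))\end{bmatrix}.$$
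The coefficient of $t$ in $\det\Gamma(t)$ is $\varphi(v(x))\,\psi(b)$. It vanishes for all $v$, so
$\psi(b)=0$. Then \eqref{ranktwo} gives $\tr\Gamma_v=\det\Gamma_v=0$. The matrices $\Gamma_v$
therefore form a nilpotent subspace of $\Mat_2(\K)$, which has dimension at most $1$. Looking at
their second columns, we find that $\psi$ is a multiple of $\varphi$ on $Wx$, and hence on $E$.

For fixed $b$, the map $\varphi\mapsto\psi$ is linear and preserves every line of $\Phi$. So there
is $c\in\K$ such that $(b+cx)\otimes\varphi\in W$ for all $\varphi\in\Phi$. Consequently,
$$E_1:=\{z\in P_1:\ z\otimes\varphi\in W\text{ for all }\varphi\in\Phi\}$$
projects onto $F_1$. It does not contain $x$, so $P_1=E_1\oplus\K x$.

Let us check that $E_1$ is invariant. By \eqref{rankone}, every $v\in W$ maps $E_1$ into $P_1$.
Fix $z\in E_1$ and $\varphi\in\Phi\setminus\{0\}$, and write $v(z)\equiv\alpha(v)\,x$ modulo $E_1$.
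Using \eqref{rankone} again, we get
$$0=\varphi(v^2(z))=\alpha(v)\,\varphi(v(x))\quad\text{for all }v\in W.$$
As $W$ is not the union of two proper subspaces, $\alpha=0$.

The space $\overline W$ induced by $W$ on $E/E_1$ satisfies the assumptions of the lemma, for the
class $\overline x$ of $x$ and the chain $(F_j/F_1)_{j\geq1}$. The induction hypothesis provides
invariant subspaces $E_2,\dots,E_{k-1}$ that contain $E_1$ and satisfy (i). Finally, take $b$ and
$\varphi$ as in (ii), with $j\geq2$. As before, $W$ contains an operator
$b\otimes\varphi+x\otimes\psi$. By induction, the operator induced by $b\otimes\varphi$ on $E/E_1$
belongs to $\overline W$. Hence so does the one induced by $x\otimes\psi$. Since $\overline x$ is good
for $\overline W$, we obtain $\psi=0$.
\end{proof}

\subsection{The case $\nu=1$}\label{lastcase}

We return to the situation of Section \ref{setup}, with $\nu=1$, and apply Lemma \ref{lift} to $V$.
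Put $E_0:=\{0\}$. Choose a basis $B_1\cup\cdots\cup B_k\cup\{x\}$ of $E$, with $\#B_j=n_j$, such that
$B_1\cup\cdots\cup B_j$ spans $E_j$ for each $j\leq k-1$. We index rows and columns by the vectors
of this basis. The matrices of $V$ are block upper-triangular, with diagonal blocks indexed by
$$B_1,\ \dots,\ B_{k-1}\quad\text{and}\quad Q:=B_k\cup\{x\}.$$
Moreover, $V$ contains the elementary matrix $E_{a,b}$ whenever $a\in B_i$, $b\in B_j$ and $i<j$.
We shall use the following observation twice.

\begin{quote}
$(\ast)$ Let $v\in V$, and assume that $t^2$ occurs in the minor of $I_n+tv$ with row set $I$ and
column set $J$. Let $E_{a_1,b_1},\dots,E_{a_h,b_h}$ belong to $V$, where the $a_i$ are distinct and
outside $I$, and the $b_i$ are distinct and outside $J$. Then $m_s(V)\geq h+2$ for $s=n-\#I-h$.
\end{quote}

Indeed, $t^2t_1\cdots t_h$ then occurs in the minor of $I_n+tv+\sum_it_iE_{a_i,b_i}$ with row set
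$I\cup\{a_1,\dots,a_h\}$ and column set $J\cup\{b_1,\dots,b_h\}$.

\begin{claim}\label{layers}
For $i\leq k-1$, every $v\in V$ maps $E_i$ into $E_{i-1}$.
\end{claim}

\begin{proof}
Assume that this fails for some $i$. Since $V$ is not the union of two proper subspaces, some
$v\in V$ has a non-zero $i$-th diagonal block and also satisfies $v(x)\notin E_{k-1}+\K x$.
That block is nilpotent, so it is not diagonal. We can thus choose distinct $\alpha_i,\beta_i\in B_i$
with $v_{\beta_i,\alpha_i}\neq0$, and also $\beta_k\in B_k$ with $v_{\beta_k,x}\neq0$. For the other
indices $j\leq k-1$, take any $\alpha_j=\beta_j\in B_j$.

Delete from $I_n+tv$ the rows $\alpha_1,\dots,\alpha_{k-1},x$ and the columns $\beta_1,\dots,\beta_k$.
The resulting minor is a product of one minor from each diagonal block. The factors that come from
$B_i$ and from $Q$ have lowest terms $\pm t\,v_{\beta_i,\alpha_i}$ and $\pm t\,v_{\beta_k,x}$, and the
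other factors have constant term $1$. Hence $t^2$ occurs in the product. Applying $(\ast)$ to the
$k-1$ matrices $E_{\alpha_j,\beta_{j+1}}$, we get $m_1(V)\geq k+1$. But \eqref{tight} and
\eqref{flagdeg} give $m_1(V)\leq k$.
\end{proof}

For $v\in V$, let $\overline v$ denote its diagonal block indexed by $Q$. It represents the operator
induced by $v$ on $E/E_{k-1}$, a space of dimension $n_k+1$.

\begin{claim}\label{top}
One has $\rk\overline v\leq1$ for all $v\in V$.
\end{claim}

\begin{proof}
This is clear if $n_k=1$. Assume that $n_k\geq2$, and put $s:=n_k-1$.

Suppose first that $\rk\overline v\geq2$ and that the column $x$ of $\overline v$ is non-zero. Then
$\overline v$ has a non-zero $2\times2$ minor whose row set $I_Q$ and column set $J_Q$ satisfy
$x\in J_Q$. The set $C_k:=Q\setminus J_Q$ is included in $B_k$ and has $s$ elements. For $j\leq k-1$,
choose $C_j\subset B_j$ with $\min(s,n_j)$ elements. Label the elements of each $C_j$, $j\leq k$,
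with the integers $1,\dots,\#C_j$. For $a\in C_j$ with $j\leq k-1$, let $b(a)$ be the element with
the same label in the first of the sets $C_{j+1},\dots,C_k$ where this label appears. The $b(a)$
are distinct, and $E_{a,b(a)}\in V$.

Put $D:=\bigcup_{j\leq k-1}(B_j\setminus C_j)$, $I:=D\cup I_Q$ and $J:=D\cup J_Q$. By Claim
\ref{layers}, the minor of $I_n+tv$ with rows $I$ and columns $J$ equals, up to sign, the one with
rows $I_Q$ and columns $J_Q$. Hence $t^2$ occurs in it. We apply $(\ast)$ to the
$h:=\sum_{j\leq k-1}\min(s,n_j)$ matrices $E_{a,b(a)}$. Since $n-\#I-h=s$, we get
$m_s(V)\geq h+2$. But \eqref{tight} and \eqref{flagdeg} give $m_s(V)\leq h+1$, a contradiction.

Suppose now that the column $x$ of $\overline v$ is zero, and choose $w\in V$ for which that of
$\overline w$ is not. By the first part, each $2\times2$ minor of $\overline v+c\,\overline w$
vanishes for all $c\neq0$. It has degree at most $1$ in $c$, because $\rk\overline w\leq1$.
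As $\#\K>2$, it vanishes at $c=0$ too.
\end{proof}

The operators $\overline v$ form a nilpotent space, and their values at the class of $x$ fill a
hyperplane $\overline H$ of $E/E_{k-1}$. We check that they all have their range in $\overline H$
and vanish on $\overline H$. If $n_k=1$, their space has dimension $1$ and this is clear. If
$n_k\geq2$, they have no common range of dimension $1$. A linear space of operators of rank at most
$1$ then consists of operators $y\otimes\xi$ for a fixed form $\xi$. We may normalize $\xi$ so that it
takes the value $1$ at the class of $x$. Then $y$ runs over $\overline H$, and
$\xi(\overline H)=\{0\}$ by nilpotency.

Let $E_k$ be the inverse image of $\overline H$ in $E$. We have shown that $V$ is included in the
flag space of $E_0\subsetneq\cdots\subsetneq E_k\subsetneq E$. That space has dimension
$(n-1)+\dim V'=\dim V$, so it equals $V$. Proposition \ref{optimal} and Theorem \ref{equality}
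are now proved.

\section{On affine spaces of nilpotent matrices}\label{secaffine}

In this section $\#\K\geq3n^2$. We put $g(n,r):=rn-\frac{r(r+1)}2$.

\subsection{Opening remarks}

A nilpotent subspace whose elements have rank at most $r\leq n-1$ is $(r+1,1,\dots,1)$-bounded.
By Theorem \ref{bound}, its dimension is at most $g(n,r)$.

Let $\calS$ be an affine space as in Theorem \ref{affine}. If $0\in\calS$, then $\rho=0$ and we are
done. Otherwise, the translation space $T$ of $\calS$ is a hyperplane of the linear span $V$ of
$\calS$, and $V\setminus T$ consists of the non-zero multiples of the elements of $\calS$. We note
the following.

\begin{quote}
$(\ast\ast)$ A homogeneous polynomial of degree at most $n$ that vanishes on $V\setminus T$ is the
zero polynomial on $V$.
\end{quote}

To see this, multiply it by an equation of $T$ and use $\#\K>n+1$. By $(\ast\ast)$, the space $V$ is
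nilpotent and its elements have rank at most $r$. So $\dim\calS=\dim V-1\leq g(n,r)-1$, which settles
the case $\rho=0$. For $\rho\geq1$, Theorem \ref{affine} reduces to the next statement.

\begin{prop}\label{hyper}
Let $1\leq\rho\leq r\leq n-1$. Let $V$ be a nilpotent subspace of $\End(E)$ and $T$ be a hyperplane
of $V$. If $\rho\leq\rk u\leq r$ for all $u\in V\setminus T$, then $\dim V\leq g(n,r)-\rho+1$.
\end{prop}

Since $g(n,r)$ is non-decreasing in $r$ for $r\leq n-1$, we may assume that $r$ is the greatest rank
in $V\setminus T$. By $(\ast\ast)$, for all $u,v\in V$ the rank of $u+tv$ over $\K(t)$ is at most $r$.

\subsection{Choosing a vector}

We need a vector that is killed by an element of $V\setminus T$, and such a vector need not be good.
We shall get control of $V_x$ by an extremal choice, together with the following classical fact,
which goes back to Flanders \cite{Fl}. If a polynomial matrix $A(t)$ has the same rank over $\K(t)$
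as $A(0)$, then
\begin{equation}\label{flanders}
A'(0)\bigl(\Ker A(0)\bigr)\subset\im A(0).
\end{equation}
(Reduce $A(0)$ to the form $\bigl[\begin{smallmatrix}I_c&0\\0&0\end{smallmatrix}\bigr]$, and look at
the coefficient of $t$ in the minors of order $c+1$.)

\begin{lemme}\label{choice}
There are $u\in V\setminus T$ and $x\in\Ker u\setminus\{0\}$ such that $G:=u^{-1}(Vx)$ has the
following properties:
\begin{enumerate}[(i)]
\item $\dim G=n-r+\dim Vx$;
\item $w(G)\subset Vx$ for all $w\in V^x$;
\item $\varphi(G)=\{0\}$ whenever $x\otimes\varphi\in V$.
\end{enumerate}
\end{lemme}

\begin{proof}
For $x\in E$, consider the following two linear maps, which depend linearly on $x$:
$$\alpha_x:w\in V\longmapsto w(x)\in E,\qquad
\beta_x:\varphi\in E^\star\longmapsto x\otimes\varphi+V\in\End(E)/V.$$
Among the pairs $(u,x)$ with $u\in V\setminus T$, $\rk u=r$ and $x\in\Ker u\setminus\{0\}$, choose one
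that maximizes $\rk\alpha_x+\rk\beta_x$. Applying \eqref{flanders} to $u+tv$ for each $v\in V$, we find
$Vx\subset\im u$. This proves (i).

Let $y\in G$, and take $v\in V$ such that $u(y)=-v(x)$. Adding a multiple of $u$ to $v$, we may assume
that $v\in T$. In suitable bases of the source and target spaces,
$$u=\begin{bmatrix}I_r&0\\0&0\end{bmatrix},\quad
v=\begin{bmatrix}v_1&v_2\\ ?&?\end{bmatrix},\quad
x=\begin{bmatrix}0\\x_2\end{bmatrix},\quad
y=\begin{bmatrix}-v_2x_2\\y_2\end{bmatrix}.$$
Put $\delta(t):=\det(I_r+tv_1)$ and
$$x(t):=\delta(t)\begin{bmatrix}-t\,(I_r+tv_1)^{-1}v_2\,(x_2+ty_2)\\ x_2+ty_2\end{bmatrix}.$$
This is a polynomial vector of degree at most $r+1\leq n$, with $x(0)=x$ and $x'(0)=y+\delta'(0)\,x$.
It is killed by the first $r$ rows of $u+tv$. These rows span all the others over $\K(t)$, so
$(u+tv)\,x(t)=0$.

The ranks of $\alpha_{x(t)}$ and $\beta_{x(t)}$ over $\K(t)$ are witnessed by minors of degree at most
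$n^2$ each. As $\#\K>2n^2+n$, there is $t_0\in\K$ at which these two minors, $\delta(t)$ and
$x_2+ty_2$ are all non-zero. The pair $(u+t_0v,x(t_0))$ is then one of those considered above.
A rank over $\K(t)$ is at least the rank at $t=0$. So, by maximality, $\alpha_{x(t)}$ and
$\beta_{x(t)}$ have the same ranks over $\K(t)$ as $\alpha_x$ and $\beta_x$, and \eqref{flanders}
applies to both.

For $\alpha$, it gives $w(y)\in Vx$ for all $w\in V^x$, which is (ii). For $\beta$, it shows that if
$x\otimes\varphi\in V$, then $y\otimes\varphi+x\otimes\psi\in V$ for some form $\psi$. Since
$\varphi(x)=0$, this operator maps $x$ to $\psi(x)\,x$, and so $\psi(x)=0$. Its trace
$\varphi(y)+\psi(x)$ is zero, whence $\varphi(y)=0$. This is (iii).
\end{proof}

\subsection{Proof of Proposition \ref{hyper}}

We argue by induction on $n$. If $\rho=1$, the inequality is $\dim V\leq g(n,r)$, which we already
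know. This covers $n=2$. Assume now that $\rho\geq2$, and take $u$, $x$ and $G$ from Lemma
\ref{choice}. Points (i) and (iii) give
\begin{equation}\label{cost}
\dim Vx+\dim V_x\leq\dim Vx+(n-\dim G)=r.
\end{equation}

The elements of $V_x$ have rank at most $1<\rho$, so $V_x\subset T$. On the other hand,
$u\in V^x\setminus T$. Hence $T':=\{w'\mid w\in V^x\cap T\}$ is a hyperplane of $V'$, and
$V'\setminus T'=\{w'\mid w\in V^x\setminus T\}$. The elements of this set have rank at least $\rho-1$
and at most $r':=\min(r,n-2)$. Note that
$$g(n-1,r')=g(n,r)-r,$$
including when $r=n-1$.

If the inequality in \eqref{cost} is strict, then \eqref{split} and the induction hypothesis yield
$$\dim V\leq(r-1)+g(n-1,r')-(\rho-1)+1=g(n,r)-\rho+1.$$

Assume finally that equality holds in \eqref{cost}. Then $x\otimes\varphi\in V$ for \emph{every} form
$\varphi$ that vanishes on $G$. Choose a form $\xi$ with $\xi(x)=1$ and $\xi(Vx)=\{0\}$. Let
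$w\in V^x\setminus T$. By point (ii), the form $\xi\circ w$ vanishes on $G$. Therefore
$$\widetilde w:=w-x\otimes(\xi\circ w)$$
belongs to $V^x\setminus T$. It induces $w'$ on $E'$, and its range lies in $\Ker\xi$, which does not
contain $x$. It follows that $\rk w'=\rk\widetilde w\geq\rho$. The induction hypothesis thus applies
to $V'$ with the same $\rho$, and
$$\dim V\leq r+g(n-1,r')-\rho+1=g(n,r)-\rho+1.$$
This establishes Proposition \ref{hyper}, and Theorem \ref{affine} with it.

\end{document}
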